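\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\P{{\mathcal P}}
\def\aa{{\mathfrak a}}
\def\Op{{\rm Op}}
\def\Iw{{\rm Iw}}
\def\dist{{\rm dist}}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}
\def\dbar{\bar\partial}
\def\br{{\mathbf r}}
\def\lam{\langle\lambda\rangle}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}

\title{Radius theorems and spectral synthesis in symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A two radius theorem says that a function vanishes if its averages over all spheres of two suitable radii vanish, or that it is harmonic if it has the mean value property for two suitable radii. No growth condition is imposed on the function. Results of this kind go back to Delsarte (see \cite{DL-59}). Berenstein and Zalcman \cite{BZ-80} established them in symmetric spaces of rank one, and Peyerimhoff and Samiou \cite{PS-12} in all non-compact harmonic spaces. The idea of \cite{PS-12} (compare also \cite{BS-79}) is to carry the radial convolution algebra to the real line by the Abel transform, and to apply there the theorem of Schwartz \cite{Schw-47} on spectral synthesis.

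Let now $X=G/K$ be a symmetric space of non-compact type and of arbitrary rank $\ell$. The spheres of the rank one theory become the orbits of the isotropy groups. The radius of an orbit is a vector $H$ in a Cartan subspace $\aa\cong\RR^\ell$, and the associated mean value operator is
$$ (M^Hf)(gK)=\int_K f(gk\exp(H)K)\,dk. $$
Godement \cite{Go-52} showed that $M^Hf=f$ holds for all $H$ precisely if $f$ is {\em harmonic}, in the sense that it is annihilated by all invariant differential operators without constant term. The Abel transform is still an isomorphism, but it now leads to $\RR^\ell$, where the theorem of Schwartz is false. Gurevich \cite{Gu-75} found systems of convolution equations which have non-zero solutions but no exponential solution, and Berenstein and Gay \cite{BG-86} showed that spectral synthesis fails in symmetric spaces of higher rank. Much is known for functions of restricted growth, beginning with Furstenberg \cite{Fu-63}, and for a single equation (see \cite{EHO-73,CGK-17} and the monograph \cite{VV-09}). To our knowledge, it has remained open whether the two radius theorems have an analogue in higher rank for functions of unrestricted growth, and how many radii it would require.

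Two radii are certainly not enough. In a product of $\ell$ hyperbolic planes, any $\ell$ regular radii $H_1,\dots,H_\ell$ annihilate a product of spherical functions: one lets the $j$-th factor vanish at the $j$-th component of $H_j$. We settle the question for all $X$ by showing that {\em $\ell+1$ generic radii always suffice, and $\ell$ generic radii never do}. This applies both to vanishing means (Theorem \ref{thm:zero}) and to the mean value property (Theorem \ref{thm:harm}). Once the first $\ell$ radii avoid a null set, the admissible values of the last radius are described by the absence of common zeros of spherical functions, exactly as in rank one. For almost every last radius, $f$ is recovered from its means by convolutions with compactly supported distributions. Behind these results is a substitute for the theorem of Schwartz: {\em spectral synthesis holds for every finite system of convolution equations containing $\ell$ generic mean value equations} (Theorem \ref{thm:synth}). If $G$ is complex, we can also use geodesic spheres or balls in place of the orbits (Theorem \ref{thm:complex}). For other groups of higher rank, the case in which all radii belong to geodesic spheres is left open.

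We follow the scheme of \cite{PS-12} as far as the Abel transform. From there on, we use the Koszul complex in the manner of H\"ormander \cite{Ho-67} and of Berenstein and Taylor \cite{BT-80}. This method, like the work on deconvolution in \cite{BY-83}, needs lower bounds for the Fourier transforms involved, and our main task is to prove such bounds for spherical functions of generic radii.

Here is the plan of the paper. Section 2 collects the facts on the Abel transform which we need.

In Section 3, we show that a spherical function cannot be small together with its first few derivatives. The tool is a Gronwall estimate for Cherednik operators, modelled on one of Opdam \cite{Op-95}.

In Section 4, we turn this into a lower bound for $\ell$ spherical functions of generic radii, by polynomial approximation and elimination. A similar combination of these two techniques occurs in the work of Bourgain and Goldstein \cite{BoG-00} on quasi-periodic operators.

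Section 5 contains spectral synthesis and the radius theorems, and Section 6 deals with geodesic spheres and balls.

\section{Mean value operators and the Abel transform}

Throughout, $G$ is a connected semisimple Lie group with finite centre and without compact factors, $G=KAN$ is an Iwasawa decomposition, $X=G/K$ and $o=eK$. The Lie algebra $\aa$ of $A$ is identified with its dual and with Euclidean $\RR^\ell$, and $\langle\cdot,\cdot\rangle$ is extended bilinearly to $\CC^\ell$. We write $\Sigma^+$ for the positive roots, $m_\alpha$ for their multiplicities, $\rho=\frac12\sum m_\alpha\alpha$, $\aa^+$ for the open positive chamber and $W$ for the Weyl group. We put $\lam=2+|\lambda|$, so that constants can be absorbed in powers of $\lam$. The letters $C,N$ denote positive constants which may change from line to line.

Let $\Iw(g)\in\aa$ be defined by $g\in K\exp(\Iw(g))N$. The spherical functions are
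\begin{equation}\label{eq:HC}
\varphi_\lambda(gK)=\int_K e^{\langle i\lambda-\rho,\Iw(gk)\rangle}\,dk,\qquad\lambda\in\CC^\ell,
\end{equation}
and we abbreviate $u_\lambda(H)=\varphi_\lambda(\exp(H)o)$. We have $\varphi_\lambda=\varphi_\mu$ if and only if $\mu\in W\lambda$, and $\varphi_{\lambda_0}=1$ for $\lambda_0=-i\rho$. Since $|\Iw(\exp(H)k)|\le|H|$,
\begin{equation}\label{eq:apriori}
|u_\lambda(H)|\le e^{(|\Im\lambda|+|\rho|)|H|}.
\end{equation}

As usual, $\E$, $\D$, $\E'$ and $\D'$ denote smooth functions, test functions, distributions of compact support and all distributions. The spherical transform of $S\in\E'(X)^K$ is $\widehat S(\lambda)=\langle S,\varphi_\lambda\rangle$. The {\em Abel transform} $\A$ is the dual of the map which sends $\psi\in\E(\aa)^W$ to the function $gK\mapsto\int_Ke^{-\langle\rho,\Iw(gk)\rangle}\psi(\Iw(gk))\,dk$. The following is classical, see \cite[Ch. IV]{Hel-08}, \cite[Ch. IV]{Hel-84} and \cite{EHO-73}.

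\begin{thm}\label{thm:abel}
The Abel transform is a topological isomorphism $\E'(X)^K\to\E'(\aa)^W$ of convolution algebras, and also a topological isomorphism $\D(X)^K\to\D(\aa)^W$. The support of $S$ lies in the closed ball of radius $R$ about $o$ if and only if that of $\A S$ lies in the closed ball of radius $R$ about $0$. Moreover, $\widehat S(\lambda)=\langle\A S,e^{i\langle\lambda,\cdot\rangle}\rangle$.
\end{thm}

Let $\P$ be the algebra of entire functions on $\CC^\ell$ which are bounded by $\lam^Ne^{R|\Im\lambda|}$ for some $N$ and $R$. By Theorem \ref{thm:abel} and the Euclidean Paley--Wiener theorem, every $\Phi\in\P^W$ equals $\widehat S$ for a unique $S\in\E'(X)^K$. We define
$$ (\Op(\Phi)f)(gK)=\langle S,f(g\,\cdot)\rangle. $$
These convolution operators act on $\E(X)$ and $\D'(X)$, and we have
$$ \Op(\Phi_1\Phi_2)=\Op(\Phi_1)\Op(\Phi_2),\qquad \Op(\Phi)\varphi_\lambda=\Phi(\lambda)\varphi_\lambda. $$
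The $W$-invariant polynomials yield the invariant differential operators, and the function $\lambda\mapsto u_\lambda(H)$ yields $M^H$. A function $f$ is harmonic if and only if $\Op(q)f=q(\lambda_0)f$ for all invariant polynomials $q$. We call $f$ a {\em generalised eigenfunction} if it is annihilated by a power of a maximal ideal of invariant differential operators.

We record one more consequence of Theorem \ref{thm:abel}. Suppose that $\Phi_n\in\P^W$ satisfy
\begin{equation}\label{eq:conv}
\sup_\lambda\ \lam^{-N}e^{-R|\Im\lambda|}\,|\Phi_n(\lambda)-1|\to0
\end{equation}
for some fixed $N$ and $R$. Then the corresponding distributions have uniformly bounded supports and converge to $\delta_o$. Hence $\Op(\Phi_n)f\to f$ in $\D'(X)$, and in $\E(X)$ if $f$ is smooth.

\section{Lower bounds for spherical functions}

The Cherednik operators on $\aa$ are
\begin{equation}\label{eq:cher}
Y_\xi=\partial_\xi+\sum_{\alpha\in\Sigma^+}m_\alpha\frac{\langle\alpha,\xi\rangle}{1-e^{-2\alpha}}(1-r_\alpha)-\langle\rho,\xi\rangle,\qquad\xi\in\aa,
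\end{equation}
where $r_\alpha$ is the reflection in $\alpha$. We use the following facts from \cite{Op-95} and \cite{Hec-97}. The $Y_\xi$ commute, so that $q(Y)$ is defined for every polynomial $q$. For invariant $p$, we have $p(Y)u_\lambda=p(i\lambda)u_\lambda$. For every simple root $\alpha$, there is a constant $\kappa_\alpha$ with
\begin{equation}\label{eq:hecke}
r_\alpha\,q(Y)=(r_\alpha q)(Y)\,r_\alpha-\kappa_\alpha\Big(\frac{q-r_\alpha q}{\langle\alpha,\cdot\rangle}\Big)(Y).
\end{equation}

By Chevalley's theorem, the invariant polynomials have generators $p_1,\dots,p_\ell$, and all polynomials form a free module over them, with a basis $h_1=1,h_2,\dots,h_{|W|}$. Let $m$ bound the degrees of the $p_j$ and $h_j$, and put
$$ J(\lambda,H)=\max_{|\beta|\le m}|\partial^\beta u_\lambda(H)|,\qquad d(H)=\min\Big(1,\min_{\alpha\in\Sigma^+}\langle\alpha,H\rangle\Big). $$
In this section, we write $\eta=-\Im\lambda$.

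\begin{lem}\label{lem:gronwall}
There is $N_1\ge1$, depending only on $X$, with the following property. For every compact set ${\mathcal K}\subset\aa^+$ and every $R>0$, there is $N$ such that
$$ |u_\lambda(H')|\le\lam^N\,d(H')^{-N_1}\,e^{\max_{w\in W}\langle w\eta,H'-H\rangle}\,J(\lambda,H) $$
for all $\lambda\in\CC^\ell$, $H\in{\mathcal K}$ and $H'\in\aa^+$ with $|H'|\le R$.
\end{lem}

\begin{proof}
Let $U_q=q(Y)u_\lambda$. Since $u_\lambda$ is $W$-invariant, \eqref{eq:hecke} gives $r_\alpha U_q=U_{S_\alpha q}$ for simple $\alpha$, where
$$ S_\alpha q=r_\alpha q-\kappa_\alpha\frac{q-r_\alpha q}{\langle\alpha,\cdot\rangle}. $$
For any other root, we write $r_\alpha$ as a product of simple reflections and let $S_\alpha$ be the corresponding product. Then \eqref{eq:cher} shows that, on $\aa^+$,
\begin{equation}\label{eq:system}
\partial_\xi U_q=U_{\xi q}+\langle\rho,\xi\rangle U_q-\sum_{\alpha\in\Sigma^+}m_\alpha\frac{\langle\alpha,\xi\rangle}{1-e^{-2\alpha}}\,(U_q-U_{S_\alpha q}).
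\end{equation}
The $S_\alpha$ are linear over the invariants, and $U_{pq}=p(i\lambda)U_q$ for invariant $p$. Hence \eqref{eq:system} is a linear system for the vector $U=(U_{h_j})_j$ whose coefficients are polynomials in $\lambda$. Let $\xi=H'-H$, and let $\Pi(\lambda)$ be the propagator of this system along the segment from $H$ to $H'$. It is entire in $\lambda$. The first entry of $U(H')$ is $u_\lambda(H')$. On invariant functions, $h_j(Y)$ acts as a differential operator of order at most $m$ with smooth coefficients on $\aa^+$, and so $|U(H)|\le CJ(\lambda,H)$. It remains to prove
\begin{equation}\label{eq:prop}
\|\Pi(\lambda)\|\le\lam^Nd(H')^{-N_1}e^{\max_w\langle w\eta,\xi\rangle}.
\end{equation}

Assume first that $|\langle\lambda,\alpha\rangle|\ge1$ for all roots. The fixed space of each $w\neq1$ lies in a root hyperplane, so the mutual distances of the points $iw\lambda$ are bounded below by a constant depending only on $X$. By Lagrange interpolation, the matrix $(h_j(iw\lambda))_{j,w}$ and its inverse are bounded by $\lam^N$. We may therefore pass to the coordinates $V_w$ defined by $U_q=\sum_wV_w\,q(iw\lambda)$. In these coordinates, multiplication by $\xi$ is diagonal with entries $\langle iw\lambda,\xi\rangle$. The matrices of the $S_\alpha$ are bounded independently of $\lambda$, because the only denominators are numbers $\langle iw\lambda,\alpha\rangle$. Along the segment $H+t\xi$, this gives
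$$ \frac{d}{dt}|V|\le\Big(\max_w\langle w\eta,\xi\rangle+|\langle\rho,\xi\rangle|+C_X\sum_{\alpha\in\Sigma^+}\frac{|\langle\alpha,\xi\rangle|}{1-e^{-2\langle\alpha,H+t\xi\rangle}}\Big)|V|, $$
where $C_X$ depends only on $X$. The integral of the $\alpha$-term over $[0,1]$ is
$$ \frac12\Big|\log\frac{e^{2\langle\alpha,H'\rangle}-1}{e^{2\langle\alpha,H\rangle}-1}\Big|\le C-\frac12\log d(H'), $$
and \eqref{eq:prop} follows.

For general $\lambda$, we fix $v\in\aa^+$. The $z\in\CC$ with $|\langle\lambda+zv,\alpha\rangle|<1$ for some root form a bounded number of discs of bounded radius. Some circle about $0$ of bounded radius avoids them, and the maximum principle on this circle yields \eqref{eq:prop}.
\end{proof}

The Abel transform shows that \eqref{eq:apriori} is essentially attained somewhere.

\begin{lem}\label{lem:large}
For every $s>0$, there is $N$ with the following property. For every $\lambda$, there is $R\in[s,|W|s+1]$ such that
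$$ \int_{H'\in\aa^+,\,|H'|\le R}|u_\lambda(H')|\,dH'\ge\lam^{-N}e^{R|\eta|}. $$
\end{lem}

\begin{proof}
Choose a unit vector $v$ with $\langle\eta,v\rangle=|\eta|$, and let $z_w=e^{is\langle w\lambda,v\rangle}$. Then $\max_w|z_w|=e^{s|\eta|}$. By Newton's identities, there is $1\le j\le|W|$ with $|\sum_wz_w^j|\ge C^{-1}e^{js|\eta|}$.

Let $\chi$ be a smooth radial probability density on the unit ball of $\aa$, and $\chi_\epsilon=\epsilon^{-\ell}\chi(\cdot/\epsilon)$ with $\epsilon=1/(10\lam)$. Put $\psi=\sum_w\chi_\epsilon(\cdot-js\,wv)$ and $R=js+\epsilon$. By Theorem \ref{thm:abel}, $\psi=\A f$ for a function $f$ supported in the ball of radius $R$, and $\sup|f|\le C\|\psi\|_{C^{N'}}\le\lam^N$. Moreover,
$$ |\widehat f(\lambda)|=\Big|\int\chi_\epsilon(H)e^{i\langle\lambda,H\rangle}dH\Big|\,\Big|\sum_wz_w^j\Big|\ge C^{-1}e^{R|\eta|}. $$
Writing $\widehat f(\lambda)=\int_Xf\varphi_\lambda$ in polar coordinates, we obtain the claim.
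\end{proof}

\begin{prop}\label{prop:jets}
For every compact set ${\mathcal K}\subset\aa^+$, there are $c>0$ and $N$ such that
$$ J(\lambda,H)\ge\lam^{-N}e^{c|\Im\lambda|}\qquad\text{for all $\lambda\in\CC^\ell$ and $H\in{\mathcal K}$.} $$
For sufficiently large $|\lambda|$, the same estimate holds with $u_\lambda-1$ in place of $u_\lambda$.
\end{prop}

\begin{proof}
We claim that there are $c,s>0$ such that
\begin{equation}\label{eq:geom}
\langle v,H'-H\rangle\le R-c
\end{equation}
for all unit vectors $v$, all $H\in{\mathcal K}$, $R\ge s$ and $H'\in\aa^+$ with $|H'|\le R$. Indeed, the closed chamber lies in the cone spanned by the positive roots. Hence there are $c>0$ and $0<\epsilon<1$ with $\langle v,H\rangle\ge c$ whenever $v$ is within distance $\epsilon$ of a unit vector of the closed chamber. For the other $v$, we have $\langle v,H'\rangle\le(1-\epsilon^2/2)R$, which suffices if $s$ is large.

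Take $R$ from Lemma \ref{lem:large}, and let $\theta=1/(2N_1)$. The weighted geometric mean of the bounds \eqref{eq:apriori} and Lemma \ref{lem:gronwall} gives, by \eqref{eq:geom},
$$ |u_\lambda(H')|\le\lam^N\,d(H')^{-1/2}\,e^{(R-\theta c)|\eta|}\,J(\lambda,H)^\theta. $$
As $d^{-1/2}$ is locally integrable, integration and Lemma \ref{lem:large} prove the first assertion.

For the second one, note that
$$ \big(p_j(Y)-p_j(i\lambda_0)\big)(u_\lambda-1)=\big(p_j(i\lambda)-p_j(i\lambda_0)\big)u_\lambda. $$
The map $(p_1,\dots,p_\ell):\CC^\ell\to\CC^\ell$ is proper. So, for large $|\lambda|$, the value $|u_\lambda(H)|$ is bounded by a constant times the derivatives of $u_\lambda-1$ at $H$ of orders $0,\dots,m$. The derivatives of positive order of the two functions agree.
\end{proof}

\section{Generic radii and common zeros}

We isolate the properties which will be used.

\begin{dfn}\label{dfn:adm}
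Let $\Omega\subset\RR^\nu$ be open and connected. A function $F:\CC^\ell\times\Omega\to\CC$ which is $W$-invariant in the first variable is an {\em admissible family} if every point of $\Omega$ is the centre of a ball $\Omega'\subset\Omega$, of radius $\varrho$ say, with the following properties.
\begin{enumerate}
\item[(i)] $F$ extends holomorphically to the product of $\CC^\ell$ with the concentric complex ball of radius $4\varrho$, and $|F(\lambda,r)|\le Ce^{C|\Im\lambda|+C|\lambda||\Im r|}$ there.
\item[(ii)] There are $c\in\RR$ and $m,N,\Lambda$ such that, for $r\in\Omega'$ and $|\lambda|\ge\Lambda$,
$$ \max_{|\beta|\le m}|\partial_r^\beta F(\lambda,r)|\ge\lam^{-N}e^{c|\Im\lambda|}. $$
\end{enumerate}
The family is {\em expanding} if $c$ can always be chosen positive.
\end{dfn}

The families $u_\lambda(H)$ and $u_\lambda(H)-1$ on $\Omega=\aa^+$ are admissible and expanding. Property (i) follows from \eqref{eq:HC}, since $\Iw$ is real analytic and $K$ is compact, and (ii) is Proposition \ref{prop:jets}.

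For the rest of this section, $F$ is an admissible family. We begin with two lemmata.

\begin{lem}\label{lem:tube}
Let $Q\neq0$ be a polynomial of degree at most $D$ on $\CC^n$, let $\Omega'\subset\RR^n$ be bounded and $0<\tau\le1$. The points of $\Omega'$ at distance less than $\tau$ from the complex zero set of $Q$ form a set of measure at most $CD\tau$, where $C$ depends only on $\Omega'$ and $n$.
\end{lem}

\begin{proof}
Take a maximal $4\tau$-separated family of such points, with $k$ members. Next to each member choose a zero of $Q$ at distance less than $\tau$. The balls of radius $\tau$ about these zeros are disjoint and lie in a slab $\{|\Re z|\le C,\ |\Im z|\le2\tau\}$. By Lelong's inequality, each of them contains a part of $\{Q=0\}$ of area at least $C^{-1}\tau^{2n-2}$. By Wirtinger's theorem, the area of a complex hypersurface is the sum of the volumes of its projections to the coordinate hyperplanes, counted with multiplicity (see \cite{Chi-89} for both facts). So the area inside the slab is at most $CD\tau^{n-1}$. Hence $k\le CD\tau^{1-n}$, and the measure in question is at most $Ck\tau^n\le CD\tau$.
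\end{proof}

\begin{lem}\label{lem:model}
Let $\Omega',c,m,\Lambda$ be as in Definition \ref{dfn:adm}, and $c'<c$. There is $N$ with the following property. For every $B\ge2|c|+1$ and all sufficiently large $T$, there is a polynomial $P(\lambda,r)$ of degree at most $C_BT$ such that, for $\Lambda\le|\lambda|\le2T$ and $r\in\Omega'$:
\begin{enumerate}
\item[(a)] $|P(\lambda,r)-F(\lambda,r)|\le e^{-BT}$, and $P(\lambda,\cdot)$ is not the zero polynomial.
\item[(b)] If $P(\lambda,\cdot)$ has no zero in the complex ball of radius $\delta\le1/T$ about $r$, then $|P(\lambda,r)|\ge T^{-N}\delta^{2m}e^{c'|\Im\lambda|}$.
\end{enumerate}
\end{lem}

\begin{proof}
On the product of $\{|\lambda|\le4T\}$ with the complex ball of radius $4\varrho$, we have $|F|\le e^{CT}$. Hence the Taylor polynomial $P$ of some degree $C_BT$ approximates $F$ up to $e^{-BT}$ on the product of the balls of half these radii. By Cauchy's estimates and the choice of $B$, $P$ satisfies (ii) up to a factor $1/2$ in the stated range. This proves (a).

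On the ball in (b), we have $|P(\lambda,\cdot)|<M:=Ce^{C_0|\Im\lambda|}$, and $\log(M/|P|)$ is positive and pluriharmonic. Let $\theta=\frac{1-\epsilon}{1+\epsilon}$ with $0<\epsilon\le\frac13$. By Harnack's inequality on complex lines, $|P(\lambda,\cdot)|\le M^{1-\theta}|P(\lambda,r)|^\theta$ on the ball of radius $\epsilon\delta$. Cauchy's estimates and (ii) now give
$$ |P(\lambda,r)|^\theta\ge T^{-N}(\epsilon\delta)^m\,e^{(c-(1-\theta)C_0)|\Im\lambda|}. $$
We fix $\epsilon$ so small that $c-(1-\theta)C_0\ge\theta c'$. Since $1/\theta\le2$, (b) follows.
\end{proof}

The next result is the heart of the paper. From now on, $T$ runs through the powers of $2$.

\begin{prop}\label{prop:main}
For almost every $(r_1,\dots,r_\ell)\in\Omega^\ell$, there are $c\in\RR$ and $m,N$ with the following property. For every $B$ and all sufficiently large $T$, there is a set $Z_T\subset\CC^\ell$ of at most $T^N$ points such that
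\begin{equation}\label{eq:main}
\max_{1\le j\le\ell}|F(\lambda,r_j)|+e^{-BT}\ge T^{-N}e^{c|\Im\lambda|}\min\big(1,\dist(\lambda,Z_T)\big)^m
\end{equation}
whenever $T/2\le|\lambda|\le T$. If the family is expanding, we can take $c>0$.
\end{prop}

\begin{proof}
By countability, we may fix a large integer $B$ and restrict $\br=(r_1,\dots,r_\ell)$ to a product $\Omega_1'\times\dots\times\Omega_\ell'$ of balls as in Definition \ref{dfn:adm}. The constants $c,m,N$ obtained below do not depend on $B$. Let $P_j$ be the polynomial of Lemma \ref{lem:model} for $\Omega_j'$, with $c'>0$ in the expanding case. The degrees of the $P_j$ are at most $D=C_BT$.

We first eliminate $\lambda$. Consider the algebraic set
$$ \{(\br',\lambda)\in\CC^{\ell\nu}\times\CC^\ell\mid P_j(\lambda,r_j')=0\text{ for all }j\}. $$
Let $V$ be the union of those irreducible components which contain a point where none of the polynomials $P_j(\lambda,\cdot)$ is zero. Near such a point, the fibres over the $\lambda$-space have dimension $\ell(\nu-1)$. Hence $\dim V\le\ell\nu$. By B\'ezout's inequality \cite{Hei-83}, the degrees of the components add up to at most $D^\ell$. For each $k$, the image of $V$ under $(\br',\lambda)\mapsto(\br',\lambda_k)\in\CC^{\ell\nu+1}$ therefore lies in the zero set of a square-free polynomial $R_k(\br',s)\neq0$ of degree at most $D^\ell$.

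Choose $a,b\in\CC$ with $|a|,|b|\le2$ and $|a-b|\ge1$ such that none of the polynomials $R_k(\cdot,a)$, $R_k(\cdot,b)$ is zero. Let $Q$ be the product of all these polynomials and of the leading coefficients and discriminants of the $R_k$ with respect to $s$. Then $Q\neq0$ and $\deg Q\le CD^{2\ell}$. Put $\tau=T^{-2\ell-1}$. By Lemma \ref{lem:tube}, the $\br$ at distance less than $\tau$ from $\{Q=0\}$ have measure $O(1/T)$. By the Borel--Cantelli lemma, almost every $\br$ has distance at least $\tau$ from $\{Q=0\}$ for all large $T$. We fix such an $\br$.

On the complex ball of radius $\tau$ about $\br$, the roots of $R_k(\br',\cdot)$ are at most $D^\ell$ holomorphic functions of $\br'$, and they omit the values $a$ and $b$. Let $Z_T$ consist of all points whose $k$-th coordinate is a root of $R_k(\br,\cdot)$, for every $k$. It has at most $D^{\ell^2}$ elements.

Now let $T/2\le|\lambda|\le T$. We may assume that $\Delta=\min(1,\dist(\lambda,Z_T))$ is positive, and we put $\delta=\Delta\tau T^{-4}$. Suppose that every $P_j(\lambda,\cdot)$ has a zero $r_j'$ with $|r_j'-r_j|<\delta$. Then $(\br',\lambda)\in V$ by Lemma \ref{lem:model}(a). So $\lambda_k=s_k(\br')$ for one of the holomorphic roots $s_k$ of $R_k$. Schottky's theorem, in the form given in \cite{Ah-38}, states that a holomorphic function $g$ on the unit disc which omits $0$ and $1$ satisfies $\log|g(z)|\le3(7+\log^+|g(0)|)$ for $|z|\le1/2$. We apply it to $(s_k-a)/(b-a)$ on the discs of radius $\tau/2$ centred at $\br'$, and find that $|s_k|\le CT^3$ on the ball of radius $\tau/4$ about $\br'$. By the Schwarz lemma,
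$$ |\lambda_k-s_k(\br)|\le CT^3\delta/\tau=C\Delta/T\qquad\text{for all $k$.} $$
For large $T$, this contradicts the definition of $\Delta$. Hence Lemma \ref{lem:model}(b) applies to at least one $j$, and \eqref{eq:main} follows.
\end{proof}

We call $(r_1,\dots,r_\ell)$ {\em generic} if it has the property in Proposition \ref{prop:main}. We then write $F_j=F(\cdot,r_j)\in\P^W$ and denote by $Z$ the set of common zeros of $F_1,\dots,F_\ell$.

\begin{cor}\label{cor:shell}
Let $(r_1,\dots,r_\ell)$ be generic. There is $N$ such that, for all large $T$, there is an interval $[t,t+T^{-N}]\subset[T/2,T]$ with
\begin{equation}\label{eq:shell}
\max_{1\le j\le\ell}|F_j(\lambda)|\ge T^{-N}e^{c|\Im\lambda|}\qquad\text{for }t\le|\lambda|\le t+T^{-N}.
\end{equation}
The set $Z$ is discrete. If the family is expanding, then $Z$ is infinite.
\end{cor}

\begin{proof}
We take $B=|c|+1$ in \eqref{eq:main}. Since $Z_T$ has polynomially many points, we can place the interval at a distance from their norms which is at least a fixed negative power of $T$. This gives \eqref{eq:shell}. It follows that $Z\cap\{|\lambda|<t\}$ is a compact analytic set, hence finite.

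Let $c>0$, and assume that $Z$ consists of $d<\infty$ points, counted with multiplicity. Choose $\mu\in\CC^\ell$ whose first coordinate differs from the first coordinates of these points, and put
$$ \Psi(\lambda)=e^{-c(t^2-\langle\lambda,\lambda\rangle)/(2t)}\,(F_1(\lambda),\dots,F_\ell(\lambda)). $$
For $|\lambda|=t$, we have $\Re(t^2-\langle\lambda,\lambda\rangle)=2|\Im\lambda|^2\le2t|\Im\lambda|$, and so $|\Psi(\lambda)|\ge T^{-N}$. Therefore $\Psi$ maps $\{|\lambda|<t,\ |\Psi(\lambda)|<T^{-N}\}$ properly to the ball of radius $T^{-N}$. For large $T$, this is a branched covering of degree $d$, and its domain contains $\mu$, because $|\Psi(\mu)|\le Ce^{-ct/2}$. The function
$$ g(z)=\prod_{\Psi(\lambda)=z}(\mu_1-\lambda_1) $$
is holomorphic on the ball, is bounded by $(2t)^d$, and vanishes at $\Psi(\mu)$. The Schwarz lemma yields $|g(0)|\le C(2t)^dT^Ne^{-ct/2}$, which tends to zero. But $g(0)$ is a non-zero number independent of $T$.
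\end{proof}

One further radius gives a lower bound on all of $\CC^\ell$.

\begin{prop}\label{prop:corona}
Assume that $F(\lambda,\cdot)$ does not vanish identically for any $\lambda$, and let $(r_1,\dots,r_\ell)$ be generic. For almost every $r_0\in\Omega$, there are $N$ and $R$ such that
$$ \max_{0\le j\le\ell}|F(\lambda,r_j)|\ge\lam^{-N}e^{-R|\Im\lambda|}\qquad\text{for all $\lambda\in\CC^\ell$.} $$
\end{prop}

\begin{proof}
Since $Z$ is countable, the $\ell+1$ functions have no common zero for almost every $r_0$. So only large $|\lambda|$ matter. We restrict $r_0$ to a ball $\Omega'$, choose a large $B$, and take $Z_T$ and $N$ from Proposition \ref{prop:main} and $P$ from Lemma \ref{lem:model}. Consider the points $z\in Z_T$ with $\Lambda\le|z|\le2T$. By Lemma \ref{lem:tube}, the $r_0$ within distance $T^{-N-2}$ of a zero of one of the polynomials $P(z,\cdot)$ have measure $O(1/T)$. The Borel--Cantelli lemma and Lemma \ref{lem:model} give, for almost every $r_0$, all large $T$ and all these $z$,
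$$ |F(z,r_0)|\ge T^{-N'}e^{-C|\Im z|}. $$
The $\lambda$-gradient of $F(\lambda,r_0)$ is bounded by $Ce^{C|\Im\lambda|}$. Hence there are $N_2$ and $C_2$, independent of $B$, with the following property. If $T/2\le|\lambda|\le T$ and $\dist(\lambda,Z_T)\le\epsilon:=T^{-N_2}e^{-C_2|\Im\lambda|}$, then $|F(\lambda,r_0)|\ge\epsilon$. For the remaining $\lambda$ in this range, \eqref{eq:main} provides the required bound, as long as $B>|c|+mC_2$.
\end{proof}

\section{Spectral synthesis and $\ell+1$ radius theorems}

Let $F_1,\dots,F_p\in\P$. We recall the Koszul method of \cite{Ho-67}, in the notation of \cite{An-03}. Consider the exterior algebra generated by $d\bar\lambda_1,\dots,d\bar\lambda_\ell$, of degree $-1$, and by symbols $e_1,\dots,e_p$, of degree $1$. Let $\iota$ be the odd derivation with $\iota e_j=F_j$ and $\iota\,d\bar\lambda_k=0$. Then $\nabla=\iota+\dbar$ is an odd derivation of degree $-1$ with $\nabla^2=0$. Away from the common zeros of the $F_j$, we put
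$$ \sigma=\frac{\sum_j\bar F_je_j}{\sum_j|F_j|^2},\qquad v=\sum_{k=0}^{\ell}(-1)^k\sigma\wedge(\dbar\sigma)^k. $$
Since $\nabla\sigma=1+\dbar\sigma$, we have $\nabla v=1$. A form $\omega$ is called {\em tame} if, for some $R,N\ge0$,
$$ \|\omega\|_{R,N}^2=\int_{\CC^\ell}|\omega|^2e^{-2R|\Im\lambda|}(1+|\lambda|^2)^{-N}<\infty. $$
The tame entire functions are the elements of $\P$, and for them each of these norms dominates a weighted supremum norm as in \eqref{eq:conv}.

\begin{lem}\label{lem:koszul}
Let $\omega$ be a tame form of degree $j\ge0$ such that $\nabla\omega$ contains no $d\bar\lambda_k$. Then $\omega=h+\nabla\beta$, where $\beta$ is tame of degree $j+1$, and $h$ is of degree $j$, contains no $d\bar\lambda_k$, and has coefficients in $\P$. Moreover, $\|h\|_{R',N'}\le C\|\omega\|_{R,N}$, where $R',N',C$ depend only on $R,N$ and $F_1,\dots,F_p$.
\end{lem}

\begin{proof}
The component $\omega_q$ of $\omega$ with the largest number $q$ of factors $d\bar\lambda_k$ is $\dbar$-closed. If $q\ge1$, H\"ormander's theorem \cite[Thm 4.4.2]{Ho-90} provides $\beta$ with $\dbar\beta=\omega_q$ and $\|\beta\|_{R,N+2}\le\|\omega_q\|_{R,N}$. Replacing $\omega$ by $\omega-\nabla\beta$ lowers $q$ and does not change $\nabla\omega$. After at most $\ell$ steps, we arrive at $q=0$, and the remaining form is holomorphic.
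\end{proof}

The shells of Corollary \ref{cor:shell} now take over the part which circles of large minimum modulus play in the one-dimensional theory of Schwartz.

\begin{thm}[Spectral synthesis]\label{thm:synth}
Let $F_1,\dots,F_\ell$ come from a generic tuple of an admissible family, and let $F_{\ell+1},\dots,F_p\in\P^W$ be arbitrary. There are $\Theta_n\in\P^W$ and ideals $I_n$ of finite codimension in the invariant polynomials such that every solution $f\in\D'(X)$ of
\begin{equation}\label{eq:sys}
\Op(F_j)f=0,\qquad j=1,\dots,p,
\end{equation}
has the following properties.
\begin{enumerate}
\item The solutions $f_n=\Op(\Theta_n)f$ converge to $f$ in $\D'(X)$, and in $\E(X)$ if $f$ is smooth.
\item $\Op(q)f_n=0$ for all $q\in I_n$. In particular, $f_n$ is a finite sum of generalised eigenfunctions which solve \eqref{eq:sys}.
\end{enumerate}
Each $I_n$ contains all invariant polynomials whose germ at every point of $\CC^\ell$ lies in the ideal generated by the germs of $F_1,\dots,F_p$. In particular, \eqref{eq:sys} has a non-zero solution if and only if $F_1,\dots,F_p$ have a common zero.
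\end{thm}

\begin{proof}
Let $T=2^n$ be large and $t$ as in Corollary \ref{cor:shell}. Let ${\mathcal B}$ be the open ball of radius $t+T^{-N}$. Choose $\chi\in C_c^\infty({\mathcal B})$ with $0\le\chi\le1$, $\chi=1$ for $|\lambda|\le t$, and $|\dbar\chi|\le CT^N$. The form
$$ \omega_n=\chi+\dbar\chi\wedge v $$
is smooth, has degree $0$ and compact support in ${\mathcal B}$, and satisfies $\nabla\omega_n=0$. By \eqref{eq:shell}, we have $|\omega_n|\le\lam^{N'}e^{R|\Im\lambda|}$ with $N'$ and $R$ independent of $n$. As $1-\omega_n$ vanishes for $|\lambda|\le T/2$, it tends to zero in the norm $\|\cdot\|_{R,N'+\ell+1}$. Lemma \ref{lem:koszul} yields
$$ 1-\omega_n=h_n+\nabla\beta_n, $$
where $h_n\in\P$ tends to zero in a fixed norm. Let $\Theta_n$ be the average of $1-h_n$ over $W$. Then \eqref{eq:conv} holds, which proves the first assertion.

Let $I_n$ consist of the invariant polynomials whose germ at every point of ${\mathcal B}$ lies in the ideal generated by the $F_j$. Since ${\mathcal B}$ contains only finitely many common zeros, $I_n$ has finite codimension. Let $q\in I_n$. By Cartan's Theorem B, we have $q=\iota b$ on ${\mathcal B}$, where $b=\sum b_je_j$ has holomorphic coefficients. Consequently,
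$$ q(1-h_n)=q\,\omega_n+\nabla(q\beta_n)=\nabla(b\wedge\omega_n+q\beta_n). $$
We apply Lemma \ref{lem:koszul} to the tame form $b\wedge\omega_n+q\beta_n$ of degree one, and find $q(1-h_n)=\sum_j\Phi_jF_j$ with $\Phi_j\in\P$. Averaging over $W$ shows that $q\Theta_n\in\sum_j\P^WF_j$. Hence $\Op(q)f_n=0$. The decomposition into generalised eigenfunctions is given by the idempotents of the finite dimensional quotient by $I_n$.

If there is no common zero, then $1\in I_n$, and therefore $f=\lim f_n=0$. If $\lambda$ is a common zero, then $\varphi_\lambda$ is a non-zero solution.
\end{proof}

We come to the radius theorems. Since $M^{wH}=M^H$ and the walls have measure zero, we may work in $\aa^+$.

\begin{thm}\label{thm:zero}
Let $X$ be a symmetric space of non-compact type and of rank $\ell$. For almost every $(H_1,\dots,H_\ell)\in\aa^\ell$, the following holds.
\begin{enumerate}
\item The set $Z$ of all $\lambda$ with $u_\lambda(H_1)=\dots=u_\lambda(H_\ell)=0$ is discrete and infinite. In particular, $M^{H_1},\dots,M^{H_\ell}$ have a non-trivial common kernel in $\E(X)$.
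\item Let $H_0\in\aa$ be such that $u_\lambda(H_0)\neq0$ for all $\lambda\in Z$. This excludes a countable union of proper analytic subsets of $\aa$. If $f$ is a continuous function or a distribution with
$$ M^{H_j}f=0\qquad\text{for $j=0,\dots,\ell$,} $$
then $f=0$. For the excluded $H_0$, this conclusion is false.
\item For almost every $H_0\in\aa$, there are $\Phi_0,\dots,\Phi_\ell\in\P^W$ such that
$$ f=\sum_{j=0}^\ell\Op(\Phi_j)M^{H_j}f\qquad\text{for all $f\in\D'(X)$.} $$
\end{enumerate}
\end{thm}

\begin{proof}
We take a generic tuple for the expanding family $u_\lambda(H)$. The first assertion is Corollary \ref{cor:shell}. The second one follows from Theorem \ref{thm:synth}, since each $u_\lambda$ is real analytic with $u_\lambda(0)=1$. For the third one, consider the Koszul complex of the $\ell+1$ functions $u_\lambda(H_j)$. By Proposition \ref{prop:corona}, the form $v$ is defined everywhere and tame for almost every $H_0$. Since $\nabla v=1$, Lemma \ref{lem:koszul} gives $1=\sum_j\Phi_j(\lambda)u_\lambda(H_j)$ with $\Phi_j\in\P$, and we average over $W$.
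\end{proof}

\begin{rem}
The formula in the third assertion involves only kernels of compact support. So there is $R$ such that $f$ is determined on any ball by its $\ell+1$ means on the concentric ball whose radius is larger by $R$.
\end{rem}

The same number of radii is needed in Godement's mean value theorem.

\begin{thm}\label{thm:harm}
For almost every $(H_1,\dots,H_\ell)\in\aa^\ell$, and all $H_0\in\aa$ outside a countable union of proper analytic subsets, a continuous function or distribution $f$ on $X$ is harmonic if and only if
$$ M^{H_j}f=f\qquad\text{for $j=0,\dots,\ell$.} $$
The equations for $j=1,\dots,\ell$ alone have smooth solutions which are not harmonic.
\end{thm}

\begin{proof}
We take a generic tuple for the expanding family $u_\lambda(H)-1$. Its zero set $Z$ is infinite, and every $\lambda\in Z\setminus W\lambda_0$ yields a non-harmonic solution $\varphi_\lambda$ of the $\ell$ equations.

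The $\lambda$-gradients of $u_\lambda(H)$ at $\lambda_0$ span $\CC^\ell$ as $H$ varies. Indeed, assume that the derivative of $\varphi_\lambda$ at $\lambda_0$ in a direction $\xi\in\CC^\ell$ vanishes identically. Differentiating $\Op(q)\varphi_\lambda=q(\lambda)\varphi_\lambda$, we get $\partial_\xi q(\lambda_0)=0$ for all invariant polynomials $q$. As $\rho$ is regular, this forces $\xi=0$. The Jacobian determinant of $F_j(\lambda)=u_\lambda(H_j)-1$, $1\le j\le\ell$, at $\lambda_0$ is thus a non-zero analytic function of $(H_1,\dots,H_\ell)$. After discarding a null set, we may assume that $F_1,\dots,F_\ell$ generate the maximal ideal at each point of $W\lambda_0$.

Now choose $H_0$ with $u_\lambda(H_0)\neq1$ for all of the countably many $\lambda\in Z\setminus W\lambda_0$. Then the common zeros of the $\ell+1$ functions are the points of $W\lambda_0$. In Theorem \ref{thm:synth}, every $I_n$ therefore contains $q-q(\lambda_0)$ for all invariant $q$. So all $f_n$ are harmonic, and so is their limit $f$. The converse is Godement's theorem.
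\end{proof}

\section{Geodesic spheres and balls}

Integration over the geodesic spheres $S_r(x)$ is the operator $\Op(\Sigma(\cdot,r))$, where
$$ \Sigma(\lambda,r)=\int_{S_r(o)}\varphi_\lambda, $$
and integration over the geodesic balls corresponds to $\int_0^r\Sigma(\lambda,s)\,ds$. For fixed $\lambda$, both functions are real analytic in $r>0$ and non-zero for small $r$. By Theorem \ref{thm:synth}, the radius $H_0$ in the second part of Theorem \ref{thm:zero} can therefore be replaced, in any $X$, by geodesic spheres or balls whose radius avoids a countable set. For complex groups, we can replace all radii.

\begin{thm}\label{thm:complex}
Let $G$ be a complex semisimple group, and let $X=G/K$ have rank $\ell$. For almost all $r_1,\dots,r_\ell>0$, and all $r_0>0$ outside a countable set, a function $f\in C(X)$ with
$$ \int_{S_{r_j}(x)}f=0\qquad\text{for all $x\in X$ and $j=0,\dots,\ell$} $$
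is zero. For almost every $r_0$, there is an inversion formula as in Theorem \ref{thm:zero}. The same holds for geodesic balls.
\end{thm}

\begin{proof}
By Corollary \ref{cor:shell}, Theorem \ref{thm:synth} and the last step in the proof of Theorem \ref{thm:zero}, it is enough to show that both families are admissible on $(0,\infty)$. Property (i) follows from \eqref{eq:HC} and the analyticity of the volume density. Property (ii) for spheres implies (ii) for balls, with $m+1$ in place of $m$. So we only have to prove (ii) for $y(r)=r^{1-\ell}\Sigma(\lambda,r)$.

Let $\Delta(H)=\sum_w\det(w)e^{\langle w\rho,H\rangle}$. For complex $G$, the polar density is a multiple of $\Delta^2$, and, for regular $\lambda$, the product $\Delta\,u_\lambda$ is a multiple of $\sum_w\det(w)e^{i\langle w\lambda,\cdot\rangle}$ (see \cite[Ch. IV \S5]{Hel-84}). Hence $y$ is a linear combination of the functions $r\mapsto\int_{S^{\ell-1}}e^{r\langle i\lambda+w\rho,\xi\rangle}d\xi$. It follows, for all $\lambda$ by continuity, that
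$$ \prod_{w\in W}(L-q_w)\,y=0,\qquad L=\partial_r^2+\frac{\ell-1}{r}\partial_r,\qquad q_w=\langle i\lambda+w\rho,i\lambda+w\rho\rangle. $$
This is a linear system for the vector $(L^jy,\partial_rL^jy)_{0\le j<|W|}$ with coefficients polynomial in $\lambda$. Let $r$ lie in a compact subset of $(0,\infty)$, and let $r_*=\epsilon/\lam$ with a small constant $\epsilon$. We claim that the propagator from $r$ to $r_*$ is bounded by $\lam^Ne^{C|\Im\lambda|}$.

As in Lemma \ref{lem:gronwall}, the maximum principle (with $r_*$ kept fixed) allows us to assume that $|\langle\lambda,w\rho-w'\rho\rangle|\ge1$, and hence $|q_w-q_{w'}|\ge2$, for $w\neq w'$. A Vandermonde matrix, which is bounded by $\lam^N$ together with its inverse, then splits the system into the equations $Lg=q_wg$. Write $q_w=\kappa^2$, so that $|\Re\kappa|\le|\Im\lambda|+|\rho|$. The functions $g_\pm=g'\pm\kappa g$ satisfy
$$ g_\pm'=\pm\kappa g_\pm-\frac{\ell-1}{2r}(g_++g_-). $$
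Gronwall's inequality bounds $g_\pm$, hence $g'$, and by integration $g$. This proves the claim.

Finally, $\Re\varphi_\lambda\ge1/2$ on $S_{r_*}(o)$ by \eqref{eq:HC}, if $\epsilon$ is small. Thus $|y(r_*)|\ge\lam^{-N}$, and the claim shows that one of the derivatives of $y$ at $r$ of order less than $2|W|$ has modulus at least $\lam^{-N}e^{-C|\Im\lambda|}$. This is (ii).
\end{proof}

\begin{rem}
We do not claim that $\ell+1$ is the least possible number of radii in Theorem \ref{thm:complex}. To extend that theorem to all $G$, it would suffice to verify property (ii) of Definition \ref{dfn:adm} for $\Sigma(\lambda,r)$.
\end{rem}

\begin{thebibliography}{Schw-47}

\bibitem[Ah-38]{Ah-38} L. V. Ahlfors, {\em An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. 43 (1938), 359--364.

\bibitem[An-03]{An-03} M. Andersson, {\em Integral representation with weights I}, Math. Ann. 326 (2003), 1--18.

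\bibitem[BS-79]{BS-79} S. C. Bagchi and A. Sitaram, {\em Spherical mean periodic functions on semisimple Lie groups}, Pacific J. Math. 84 (1979), 241--250.

\bibitem[BG-86]{BG-86} C. A. Berenstein and R. Gay, {\em Sur la synth\`ese spectrale dans les espaces sym\'etriques}, J. Math. Pures Appl. 65 (1986), 323--333.

\bibitem[BT-80]{BT-80} C. A. Berenstein and B. A. Taylor, {\em Interpolation problems in $\CC^n$ with applications to harmonic analysis}, J. Analyse Math. 38 (1980), 188--254.

\bibitem[BY-83]{BY-83} C. A. Berenstein and A. Yger, {\em Le probl\`eme de la d\'econvolution}, J. Funct. Anal. 54 (1983), 113--160.

\bibitem[BZ-80]{BZ-80} C. A. Berenstein and L. Zalcman, {\em Pompeiu's problem on symmetric spaces}, Comment. Math. Helv. 55 (1980), 593--621.

\bibitem[BoG-00]{BoG-00} J. Bourgain and M. Goldstein, {\em On nonperturbative localization with quasi-periodic potential}, Ann. of Math. 152 (2000), 835--879.

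\bibitem[Chi-89]{Chi-89} E. M. Chirka, {\em Complex analytic sets}, Kluwer, 1989.

\bibitem[CGK-17]{CGK-17} J. Christensen, F. Gonzalez and T. Kakehi, {\em Surjectivity of mean value operators on noncompact symmetric spaces}, J. Funct. Anal. 272 (2017), 3610--3646.

\bibitem[DL-59]{DL-59} J. Delsarte and J.-L. Lions, {\em Moyennes g\'en\'eralis\'ees}, Comment. Math. Helv. 33 (1959), 59--69.

\bibitem[EHO-73]{EHO-73} M. Eguchi, M. Hashizume and K. Okamoto, {\em The Paley--Wiener theorem for distributions on symmetric spaces}, Hiroshima Math. J. 3 (1973), 109--120.

\bibitem[Fu-63]{Fu-63} H. Furstenberg, {\em A Poisson formula for semi-simple Lie groups}, Ann. of Math. 77 (1963), 335--386.

\bibitem[Go-52]{Go-52} R. Godement, {\em Une g\'en\'eralisation du th\'eor\`eme de la moyenne pour les fonctions harmoniques}, C. R. Acad. Sci. Paris 234 (1952), 2137--2139.

\bibitem[Gu-75]{Gu-75} D. I. Gurevich, {\em Counterexamples to a problem of L. Schwartz}, Funct. Anal. Appl. 9 (1975), 116--120.

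\bibitem[Hec-97]{Hec-97} G. J. Heckman, {\em Dunkl operators}, S\'eminaire Bourbaki, Exp. 828, Ast\'erisque 245 (1997), 223--246.

\bibitem[Hei-83]{Hei-83} J. Heintz, {\em Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983), 239--277.

\bibitem[Hel-84]{Hel-84} S. Helgason, {\em Groups and geometric analysis}, Academic Press, 1984.

\bibitem[Hel-08]{Hel-08} S. Helgason, {\em Geometric analysis on symmetric spaces}, 2nd ed., Amer. Math. Soc., 2008.

\bibitem[Ho-67]{Ho-67} L. H\"ormander, {\em Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967), 943--949.

\bibitem[Ho-90]{Ho-90} L. H\"ormander, {\em An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[Op-95]{Op-95} E. M. Opdam, {\em Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. 175 (1995), 75--121.

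\bibitem[PS-12]{PS-12} N. Peyerimhoff and E. Samiou, {\em Integral geometric properties of non-compact harmonic spaces}, arXiv:1210.3957.

\bibitem[Schw-47]{Schw-47} L. Schwartz, {\em Th\'eorie g\'en\'erale des fonctions moyenne-p\'eriodiques}, Ann. of Math. 48 (1947), 857--929.

\bibitem[VV-09]{VV-09} V. V. Volchkov and Vit. V. Volchkov, {\em Harmonic analysis of mean periodic functions on symmetric spaces and the Heisenberg group}, Springer, 2009.

\end{thebibliography}

\end{document}
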